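\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qsd}{quasi-stationary distribution}
\newcommand{\rem}{\medskip\noindent{\bf Remark.\ }}

\begin{document}

\title{Sharp total variation approximation for quasi-stationary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov population model that is bound to die out can be given a true
equilibrium by restarting it whenever it does so. Barbour \& Pollett (2010)
gave conditions on hitting times under which the \qsd\ is unique and is close
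to each of these equilibria. We show that their conditions can be dispensed
with: if the equilibria obtained from different restarting states lie within
total variation distance $1/e$ of one another, then there is exactly one \qsd,
and below this threshold it can be computed by iteration at an explicit
geometric rate. Both the constant $1/e$ and the rate are best possible. We also
find the optimal threshold and error bound in the Barbour--Pollett theorem
itself, and apply the results to the SIS epidemic on an arbitrary connected
network.
\end{abstract}

{\it Running head:} Sharp quasi-stationary approximation

\section{Introduction}

In the SIS epidemic, or contact process, on a finite connected graph, the state
$X(t)$ is the set of individuals infected at time~$t$, and the transitions are
\begin{equation}\label{sis}
\begin{array}{lll}
 A\to A\setminus\{x\} &\mbox{at rate } 1, & x\in A;\\
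 A\to A\cup\{x\} &\mbox{at rate } \beta\,\#\{y\in A\colon y\sim x\},\quad & x\notin A.
\end{array}
\end{equation}
The infection dies out with probability one. If $\beta$ is large enough,
however, it first settles into an endemic state that lasts for a very long time.
Many population models behave like this, and there are two classical ways of
describing what is seen before extinction.

Let $X$ be a Markov process on a countable set $C$, together with an absorbing
state~$0$. The first description, studied by Darroch \& Seneta (1965), is by a
\qsd: a probability measure $m$ on $C$ such that
$\pr_m[X(t)\in\cdot\mid X(t)\in C]=m$ for all~$t$. Finding $m$ is an eigenvalue
problem, which may have no solution or many when $C$ is infinite. The second,
going back to Bartlett (1960), is to restart the process from a
distribution~$\mu$ each time that it is absorbed, and to use the equilibrium
distribution $\pi^\mu$ of this returned process. Only linear equations are then
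involved, but the answer depends on~$\mu$. The two descriptions are linked by
the mapping $\mu\mapsto\pi^\mu$, whose fixed points are the \qsd s (Ferrari
{\it et al.}, 1995).

Barbour \& Pollett (2010), referred to below as [BP], made this link
quantitative. They suppose that, from any initial state, a distinguished
state~$s$ is reached before~$0$ with probability at least~$p$, and that $\{s,0\}$
is reached in mean time at most~$T$. With $U$ a certain upper bound for the rate
of absorption, their main theorem states that, if $2UT/p<1$, then there is a
unique \qsd~$m$, and
\begin{equation}\label{BP}
   \dtv(m,\pi^\mu)\le 2UT/p\qquad\mbox{for all }\mu .
\end{equation}
Barbour \& Pollett (2012) compare the $\pi^\mu$ with one another when the mean
hitting times are unbounded, and $m$ need not exist or be unique.

Existence and uniqueness have since been established under general conditions by
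Mart\'\i nez {\it et al.}\ (2014), Champagnat \& Villemonais (2016, 2023),
Ben-Ari \& Jiang (2024) and Villemonais (2025). These conditions involve a
comparison of the rate of absorption with a rate of return from infinity, or of
survival probabilities at all times. Bena\"\i m {\it et al.}\ (2021) study the
iterates of the return mapping, assuming that the conditioned process converges
exponentially fast. For finite chains, there are quantitative results under
reversibility (Aldous \& Brown, 1992; Bianchi \& Gaudilli\`ere, 2016), in terms
of the principal eigenfunction (Diaconis \& Miclo, 2015), and under recurrence
hypotheses akin to those of [BP] (Fernandez {\it et al.}, 2016).

In this paper, we ask what is really needed for a conclusion such
as~\eqref{BP}. If every $\pi^\mu$ is to be close to~$m$, then
\[
   \Delta:=\sup_{\mu,\nu}\dtv(\pi^\mu,\pi^\nu)
\]
must be small. Theorem~\ref{main} shows that this necessary condition is also
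sufficient. If $\Delta\le1/e$, there is a unique \qsd, and $n$ iterations of
the return mapping approximate it to within $\rho^n$, where
$\rho^{1/(1-\rho)}=\Delta$. There is no distinguished state, and no assumption
about the rate of absorption. The main step is to show that, because of the
maximum principle, a bound on~$\Delta$ already forces absorption to be slow.

The hypotheses of [BP] imply that $\Delta<1/3$, and so are covered by this
result. In Theorem~\ref{hitting}, we show further that their condition
$2UT/p<1$ can be relaxed to $UT\le1$, and their bound reduced to~$UT$.
Theorem~\ref{longtime} strengthens their approximation to the distribution of
$X(t)$ at fixed times.

These three theorems are proved in Section~\ref{general}. In
Section~\ref{extremal}, we show that the thresholds $\Delta=1/e$ and $UT=1$, the
rate~$\rho$ and the bound~$UT$ are all best possible. Section~\ref{examples}
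treats birth and death processes, for which $\Delta$ can be found exactly, and
the epidemic~\eqref{sis}, for which the hitting times of individual
configurations are not a convenient tool.

\section{A general approximation}\label{general}

Throughout, $X$ is a pure jump Markov process on $C\cup\{0\}$, with rates
$q_{ij}$ and total jump rates~$q_i$, and is stable, conservative and
non-explosive. The countable set $C$ is irreducible, and $0$ is absorbing. We
write $\tau_A$ for the first time at which $X$ jumps to a state of~$A$, and
assume that
\[
   h(i):=\E_i\tau_{\{0\}}<\infty,\qquad i\in C;
\]
without this, no returned process has an equilibrium distribution. Set
$H:=\sup_i h(i)\le\infty$ and, for $i,j\in C$,
\[
   P_t(i,j):=\pr_i[X(t)=j],\qquad G(i,j):=\int_0^\infty P_t(i,j)\,dt,
\]
so that $G\one=h$. For functions on~$C$, we write $\|f\|$ for the supremum
norm, $\osc f:=\sup f-\inf f$, and $\mu(f):=\sum_i\mu(i)f(i)$.

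If $\mu(h)<\infty$, the renewal reward theorem shows that the process returned
according to~$\mu$ has equilibrium distribution $\pi^\mu=\mu G/\mu(h)$. This is
a mixture of the distributions $\pi^i:=G(i,\cdot)/h(i)$, and hence
\begin{equation}\label{Delta}
   \Delta=\sup_{i,j\in C}\dtv(\pi^i,\pi^j).
\end{equation}
A \qsd\ satisfies $mP_t=e^{-\lambda_mt}m$ for some $\lambda_m>0$, so that
$\lambda_m mG=m$, $\lambda_m=1/m(h)$ and $m=\pi^m$. Conversely, if a probability
measure satisfies $\lambda mG=m$, then $mP_t=\lambda\int_t^\infty mP_u\,du$,
whence $mP_t=e^{-\lambda t}m$.

When $H<\infty$, the iterates $\mu_0:=\mu$, $\mu_{n+1}:=\pi^{\mu_n}$ are defined
for every~$\mu$, and
\[
   \mu_n=\mu G^n/\mu(G^n\one).
\]
We call $m$ {\em uniformly attracting\/} if both $\sup_\mu\dtv(m,\mu_n)$ and
$\sup_\mu\dtv(m,\law_\mu(X(t)\mid X(t)\in C))$ tend to zero exponentially fast,
in $n$ and $t$ respectively.

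For $0<\delta<1$, define $\rho=\rho(\delta)>0$ by
\begin{equation}\label{rho}
   \int_\delta^1 y^{-\rho}\,dy=1.
\end{equation}
Then $\rho$ is continuous and strictly increasing, $\rho(1/e)=1$, and
$\rho=\delta^{1-\rho}$. For $\delta\le1/e$ we have $\delta\le\rho\le e\delta$,
and $\rho\sim\delta$ as $\delta\to0$. The main result can now be stated.

\begin{theorem}\label{main}
Suppose that $\Delta\le\delta$ for some $0<\delta\le1/e$, and let
$\rho:=\rho(\delta)$. Then $H<\infty$, and $X$ has a unique \qsd~$m$, which is
uniformly attracting. Furthermore,
\begin{itemize}
\item[\rm(i)] $\Delta/2\le\sup_\mu\dtv(m,\pi^\mu)\le\Delta$;
\item[\rm(ii)] $\dtv(m,\mu_n)\le\rho^n$ for all $n\ge1$ and all probability
measures $\mu$ on $C$;
\item[\rm(iii)] $1\le\lambda_mH\le\rho/\delta$.
\end{itemize}
\end{theorem}

\rem Part~(i) is immediate once $m$ is known to exist, and says that $\Delta$ is
the true error of the approximation, to within a factor of~$2$. The lower bound
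in~(iii) is classical; see Donsker \& Varadhan (1976). The substance of the
theorem is in existence, uniqueness, part~(ii) and the upper bound in~(iii).

\medskip
The proof takes four lemmas. We shall use the maximum principle
\begin{equation}\label{maxp}
   G(i,A)\le\sup_{a\in A}G(a,A),\qquad i\in C,\quad \emptyset\ne A\subset C,
\end{equation}
which follows by stopping $X$ when it is first in~$A$.

\begin{lemma}\label{basic}
If $\Delta<1$, then $H<\infty$ and, for each $j\in C$, there is a $c_j>0$ such
that $G(i,j)\ge c_jh(i)$ for all $i\in C$.
\end{lemma}

\begin{proof}
Choose a finite set $A$ with $\pi^j(A)\ge(1+\Delta)/2$, so that
$\pi^i(A)\ge(1-\Delta)/2$ for all~$i$. If $r_{ia}$ is the probability that $X$,
started in~$i$, is ever in~$a$, then $G(i,a)=r_{ia}G(a,a)$ and
$G(i,j)\ge r_{ia}G(a,j)$. Hence, with $K:=\sum_{a\in A}G(a,a)/G(a,j)<\infty$,
\[
   \tfrac12(1-\Delta)h(i)\le G(i,A)\le KG(i,j)\le KG(j,j),
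\]
and both assertions follow.
\end{proof}

The next lemma is the heart of the argument, and the source of the
constant~$1/e$.

\begin{lemma}\label{key}
Under the conditions of Theorem~\ref{main}, there is a function $\psi$ on $C$
such that
\[
   h/H\le\psi\le1\qquad\mbox{and}\qquad G\psi\ge(\delta H/\rho)\,\psi .
\]
\end{lemma}

\begin{proof}
Rescale time so that $H=1$. For $0<c<1$, let $A_c:=\{j\colon h(j)\le c\}$ and
$b_c:=\sup_{j\in C}\pi^j(A_c)$. For $a\in A_c$ we have
$G(a,A_c)=h(a)\pi^a(A_c)\le cb_c$, and so, by~\eqref{maxp}, $G(i,A_c)\le cb_c$
for every $i\in C$. Thus, for all $i$ and~$j$,
\[
   \pi^j(A_c)\le\delta+\pi^i(A_c)\le\delta+cb_c/h(i).
\]
Taking $h(i)$ arbitrarily close to~$1$ gives $b_c\le\delta+cb_c$, or
$b_c\le\delta/(1-c)$. Since also $G(i,A_c)\le h(i)b_c$, we obtain
\begin{equation}\label{level}
   G(i,A_c)\le\frac{\delta}{1-c}\,\min\{c,h(i)\},\qquad i\in C .
\end{equation}

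Now define
\[
   F(x):=\int_0^{\min\{x,1-\delta\}}(1-c)^{-\rho}\,dc,\qquad \psi(i):=F(h(i)).
\]
By~\eqref{rho}, $F(1-\delta)=1$, and hence $x\le F(x)\le1$ on $[0,1]$. Since
$\psi=\int_0^{1-\delta}(1-c)^{-\rho}(\one-\one_{A_c})\,dc$, it follows from
\eqref{rho} and~\eqref{level} that $G\psi(i)\ge\Psi(h(i))$, where
\[
   \Psi(x):=x-\delta\int_0^{1-\delta}(1-c)^{-\rho-1}\min\{c,x\}\,dc .
\]
For $0<x<1-\delta$, because $\delta^{1-\rho}=\rho$, we have
\[
   \Psi'(x)=1-\frac\delta\rho\bigl\{\delta^{-\rho}-(1-x)^{-\rho}\bigr\}
      =\frac\delta\rho F'(x),
\]
whereas $\Psi'(x)=1$ and $F'(x)=0$ for $x>1-\delta$. As $\Psi(0)=F(0)=0$, this
gives $\Psi\ge(\delta/\rho)F$.
\end{proof}

By~\eqref{Delta}, $\Delta$ is Dobrushin's (1956) coefficient for the stochastic
matrix with rows~$\pi^i$. The following estimate is in the spirit of the
classical use of such coefficients to bound subdominant eigenvalues; see
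Rothblum \& Tan (1985).

\begin{lemma}\label{contract}
Suppose that $H<\infty$, that $f$ is bounded, and that $\mu(G^nf)=0$ for some
$n\ge1$ and some probability measure~$\mu$. Then
\[
   |G^nf|\le(\Delta H)^n\,(h/H)\,\osc f .
\]
\end{lemma}

\begin{proof}
For $1\le k\le n$, set $f_k:=(G^kf)/h$. Then $f_k(i)=\pi^i(G^{k-1}f)$, so that
$\osc f_k\le\Delta\osc(G^{k-1}f)$. The function $hf_k$ has integral zero with
respect to the non-zero finite measure $\mu G^{n-k}$, and therefore
$\inf f_k\le0\le\sup f_k$. Hence $G^kf=hf_k$ takes its values in
$[H\inf f_k,H\sup f_k]$, and $\osc(G^kf)\le H\osc f_k$. By induction,
$\|f_n\|\le\osc f_n\le\Delta^nH^{n-1}\osc f$.
\end{proof}

The last lemma is a version of the familiar principle that a \qsd\ exists if the
spectral radius exceeds the essential spectral radius; compare Mart\'\i nez
{\it et al.}\ (2014) and Villemonais (2025). We give a direct proof, since we
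need to include the borderline case.

\begin{lemma}\label{exist}
Suppose that $\Delta<1$. Suppose also that there are a number $a>0$, a finite
measure~$g$ and a bounded function $\psi>0$ such that $G\psi\ge a\psi$, and such
that
\begin{equation}\label{ess}
   Gv\le a\|v\|+g(v)\qquad\mbox{for all bounded }v\ge0 .
\end{equation}
Then $X$ has a unique \qsd, and it is uniformly attracting.
\end{lemma}

\begin{proof}
We first find $\lambda>0$ and a bounded, non-zero $\eta\ge0$ with
$\lambda G\eta=\eta$. If $G\psi=a\psi$, take $\eta=\psi$. If not, then
$G\psi-a\psi$ is positive at some state, and Lemma~\ref{basic} gives, for some
$c>0$,
\[
   G(G\psi)-aG\psi\ge ch\ge(c/\|\psi\|)\,G\psi .
\]
Hence $r:=\lim_n\|G^n\one\|^{1/n}$ satisfies $a<r\le H$. Let $\lambda:=1/r$. For
$0<z<\lambda$, the function $u_z:=\sum_{n\ge0}z^nG^n\one\ge1$ is bounded, and
\[
   zGu_z=u_z-1\le(1-1/\|u_z\|)u_z .
\]
Iterating this inequality gives $zr\le1-1/\|u_z\|$, so that $\|u_z\|\to\infty$
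as $z\uparrow\lambda$. The functions $v_z:=u_z/\|u_z\|$ satisfy
$v_z=1/\|u_z\|+zGv_z$, and thus, by~\eqref{ess},
\[
   1\le1/\|u_z\|+za+zg(v_z).
\]
Let $\eta$ be a pointwise limit of $v_z$ along a sequence $z\uparrow\lambda$. By
dominated convergence, $\eta=\lambda G\eta$ and
$\lambda g(\eta)\ge1-\lambda a>0$, as required.

Lemma~\ref{basic} now shows that $c'h\le\eta\le\lambda\|\eta\|h$ for some
$c'>0$. Fix $s\in C$. By the same lemma, the stochastic matrix
$R(i,j):=\lambda G(i,j)\eta(j)/\eta(i)$ satisfies Doeblin's condition
$\kappa:=\inf_iR(i,s)>0$. It therefore has a unique stationary
distribution~$\omega$, to which $R^n(i,\cdot)$ converges geometrically fast,
uniformly in~$i$. The measure $\tilde m:=\omega/\eta$ satisfies
$\lambda\tilde mG=\tilde m$, and
$\tilde m(C)=\lambda\tilde m(h)\le\lambda/c'$. Hence $m:=\tilde m/\tilde m(C)$
is a \qsd. If $m'$ is another, then
$m'(\eta)=\lambda m'(G\eta)=(\lambda/\lambda_{m'})m'(\eta)$, so that
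$\lambda_{m'}=\lambda$. The finite measure $m'\eta$ is then invariant for~$R$,
and so $m'=m$.

For attraction, note that $P_t\eta=\lambda\int_t^\infty P_u\eta\,du$, whence
$P_t\eta=e^{-\lambda t}\eta$. Thus
$\widehat P_t(i,j):=e^{\lambda t}P_t(i,j)\eta(j)/\eta(i)$ is a stochastic
semigroup with stationary distribution~$\omega$, and
$R=\int_0^\infty\lambda e^{-\lambda t}\widehat P_t\,dt$. Choose $t_1$ with
$e^{-\lambda t_1}\le\kappa/2$. For each~$i$, there is then a $t\le t_1$ with
$\widehat P_t(i,s)\ge\kappa/2$, and so
$\widehat P_{t_1}(i,s)\ge\frac12\kappa e^{-q_st_1}$. Hence $\widehat P_t$ also
satisfies Doeblin's condition. Finally,
\[
   G^{n+1}f=\lambda^{-n}\eta\,R^n(Gf/\eta),\qquad
   P_{t+1}f=e^{-\lambda t}\eta\,\widehat P_t(P_1f/\eta),
\]
and both $|Gf|$ and $|P_1f|$ are at most $\|f\|h\le\|f\|\eta/c'$, the latter by
Markov's inequality. Thus $\mu(G^{n+1}f)/\mu(G^{n+1}\one)$ and
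$\mu(P_{t+1}f)/\mu(P_{t+1}\one)$ converge exponentially fast to $m(f)$,
uniformly in $\mu$ and in $\|f\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basic}, $H<\infty$. Fix $s\in C$. For bounded $v\ge0$,
\[
   Gv(i)=h(i)\pi^i(v)\le\delta H\|v\|+H\pi^s(v).
\]
Since $\rho\le1$, Lemma~\ref{exist} applies with $a=\delta H$, $g=H\pi^s$ and
the function $\psi$ of Lemma~\ref{key}. This gives existence, uniqueness and
attraction. Part~(i) follows from $m=\pi^m$ and the triangle inequality.

For~(ii), let $A\subset C$ and $f:=\one_A-m(A)$, so that $m(G^nf)=0$.
Lemmas \ref{contract} and~\ref{key} give
\[
   |G^nf|\le(\delta H)^n\,h/H,\qquad
   G^n\one\ge G^n\psi\ge(\delta H/\rho)^n\,h/H,
\]
and hence $|\mu_n(A)-m(A)|=|\mu(G^nf)|/\mu(G^n\one)\le\rho^n$. For~(iii), we
have $1/\lambda_m=m(h)\le H$ and
$m(\psi)/\lambda_m=m(G\psi)\ge(\delta H/\rho)m(\psi)$.
\end{proof}

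We next consider the setting of [BP]. Given $s\in C$, let
$p_k:=\pr_k[\tau_{\{s\}}<\tau_{\{0\}}]$ for $k\ne s$, and let $p_s:=1$.

\medskip
\noindent{\bf Condition A.} {\sl For some $s\in C$, $p>0$ and $T<\infty$, and
for every $k\in C$,
\[
   {\rm(i)}\ \ p_k\ge p;\qquad\qquad{\rm(ii)}\ \ \E_k\tau_{\{s,0\}}\le T .
\]}%
The quantity $U$ in~\eqref{BP}, and the one that we use in its place, are
\[
   U:=\sum_{k\in C}\frac{q_{k0}}{q_k\E_k\tau_{\{k,0\}}},\qquad
   \Lambda:=\sup_{i\in C}\frac1{h(i)} .
\]
Splitting the path at its visits to~$k$ shows that
$\pi^i(k)\le\pi^k(k)=1/\{q_k\E_k\tau_{\{k,0\}}\}$, as in [BP, (2.4)]. Since
absorption is certain, $\sum_k\pi^i(k)q_{k0}=1/h(i)$. Therefore $\Lambda\le U$.

\begin{theorem}\label{hitting}
Suppose that Condition~A holds, and let $\theta:=\Lambda T\le UT$. Then
$\Delta\le\theta/\max\{1,\theta+p\}$. If $\theta\le1$, and in particular if
$UT\le1$, then $X$ has a unique \qsd~$m$, which is uniformly attracting, and
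\[
   \dtv(m,\pi^\mu)\le\frac{\theta}{\max\{1,\theta+p\}}\le UT
\]
for every probability measure $\mu$ on~$C$.
\end{theorem}

\begin{proof}
Let $G_0(k,j)$ be the mean time spent in~$j$, starting from~$k$, before $X$ is
first in $\{s,0\}$; in particular, $G_0(s,\cdot)=0$. Write $t_k:=G_0(k,C)\le T$
and $M:=h(s)$. By the strong Markov property,
\begin{equation}\label{split}
   G(k,\cdot)=G_0(k,\cdot)+p_kG(s,\cdot),\qquad h(k)=t_k+p_kM .
\end{equation}
Thus $\pi^k\ge\{1-t_k/h(k)\}\pi^s$ for each~$k$, from which
\begin{equation}\label{ratio}
   \Delta\le\sup_k\frac{t_k}{t_k+p_kM},\qquad
   \dtv(\pi^\mu,\pi^s)\le\frac{\sum_k\mu(k)t_k}{\mu(h)} .
\end{equation}
Now $t_k/h(k)\le\theta$, and also $t_k/h(k)\le T/(T+pM)\le\theta/(\theta+p)$,
because $M\ge1/\Lambda$. This is the bound on~$\Delta$, and it implies that
$\Delta<1$. If $\theta\le1$, then $G\one\ge T$, and, by~\eqref{split},
Lemma~\ref{exist} applies with $a=T$, $g=G(s,\cdot)$ and $\psi=\one$. The last
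assertion follows because $m=\pi^m$.
\end{proof}

\rem If $2UT/p<1$, the theorem gives $\Delta<1/3$, so that Theorem~\ref{main}
applies too. If $\theta<1$, Condition~A(i) is redundant, since \eqref{split}
gives $p_k\ge(1/\Lambda-T)/M$. In that case, the return to $\{s,0\}$ is strictly
faster than absorption, which is the kind of situation considered by
Mart\'\i nez {\it et al.}\ (2014) and Ben-Ari \& Jiang (2024). The point here is
that the threshold and the error bound are exact.

The second inequality in~\eqref{ratio} does not use Condition~A(ii), and its
right hand side is at most $\sum_k\mu(k)t_k/(pM)$. This is no more than half of
the last of the three terms in the bound of Barbour \& Pollett (2012,
Theorem~2.3). The other two terms, which arise from truncating the state space,
can therefore be dropped.

\medskip
It remains to compare $m$ with the distribution of~$X(t)$ itself. Theorem~2.5
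of [BP] does so, for $2UT/p<1$, with an error of $Ut$ plus a term of order
$\{q_s^2T^3/(p^3t)\}^{1/2}$. The latter can be made exponentially small, and
free of~$p$.

\begin{theorem}\label{longtime}
There is a universal constant $K$ such that, if Condition~A holds and
$\Lambda T\le1$, then, for all $k\in C$, $A\subset C$ and $t\ge0$,
\[
   \bigl|\pr_k[X(t)\in A]-m(A)\pr_k[X(t)\in C]\bigr|
     \le2^{\,1-t/(Kq_s^2T^3)}=:\gamma(t).
\]
Moreover, $\dtv(\law_s(X(t)),m)\le\Lambda(t+T)+\gamma(t)$.
\end{theorem}

\begin{proof}
Write $\lambda:=\lambda_m\le\Lambda$ and $w(k):=p_k$. By~\eqref{split},
$Gw\ge(Gw)(s)\,w$, and integrating with respect to~$m$ gives
$1/\lambda\ge(Gw)(s)$. Since $Mw\ge h-T$ and
$(Gh)(s)=\frac12\E_s\tau_{\{0\}}^2\ge\frac12M^2$, we find that
$1/\lambda\ge\frac12M-T$, and so $\lambda M\le4$. Now let $f$ be bounded, with
$m(f)=0$. Taking $\mu=m$ in~\eqref{ratio} gives $|\pi^s(f)|\le2\lambda T\|f\|$,
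and then \eqref{split} gives $\|Gf\|\le9T\|f\|$. Hence, for any $V>0$,
\begin{equation}\label{average}
   \Bigl\|\int_0^VP_{t+v}f\,dv\Bigr\|=\|P_tGf-P_{t+V}Gf\|\le18T\|f\| .
\end{equation}

To remove the averaging over time, we borrow from [BP] the device of coupling
the residence times in~$s$. Let $S$ be the sum of the first $n$ of them. It has
a unimodal Gamma density, bounded by $q_s/\sqrt n$, so that
$\dtv(\law(S),\law(S+v))\le q_sv/\sqrt n$. We can thus construct copies $X$ and
$X'$, started in~$k$, which have the same jump chain and the same residence
times apart from these~$n$, and for which $S'=S+v$ except with probability at
most $q_sv/\sqrt n$. Let $\zeta$ be the time at which $X$ either begins its
$(n+1)$-th stay in~$s$ or is absorbed, and define $\zeta'$ similarly. Each has
mean at most $(n+1)T$. If $S'=S+v$, $\zeta\le t$ and $\zeta'\le t+v$, then
$X'(t+v)=X(t)$. Hence
\[
   \dtv(\law_k(X(t)),\law_k(X(t+v)))\le q_sv/\sqrt n+2(n+1)T/t .
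\]
Averaging over $0\le v\le V$ and using~\eqref{average}, we obtain
\[
   \|P_tf\|\le\Bigl\{\frac{18T}V+\frac{q_sV}{\sqrt n}+\frac{4(n+1)T}t\Bigr\}\|f\| .
\]
With $V=108T$, $n=\lceil(648q_sT)^2\rceil$ and $t=t_*:=24(n+1)T$, the factor in
braces is at most~$1/2$. Condition~A(ii) at $k=s$ implies that $q_sT\ge1$, so
that $t_*\le Kq_s^2T^3$. Since $m(P_tf)=0$, the estimate can be iterated, giving
$\|P_tf\|\le2^{-\lfloor t/t_*\rfloor}\|f\|$. The first assertion is the case
$f=\one_A-m(A)$.

For the second, \eqref{split} gives $h\le T+M$, and hence
$M\le t+P_th(s)\le t+T+M\pr_s[X(t)\in C]$. Thus
$\pr_s[X(t)=0]\le(t+T)/M\le\Lambda(t+T)$, and the result follows from the first
assertion.
\end{proof}

\section{Extremal processes}\label{extremal}

We now show that the thresholds and the upper bounds in Theorems \ref{main}
and~\ref{hitting} cannot be improved. No such claim is made for
Theorem~\ref{longtime}.

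\begin{theorem}\label{sharp}
\mbox{}
\begin{itemize}
\item[\rm(a)] For each $1/e<\delta<1$, there is a process with $\Delta\le\delta$
that has no \qsd, and another that has a continuum of them.
\item[\rm(b)] For each $\theta>1$, the same is true among the processes that
satisfy Condition~A with $p=1$ and $UT\le\theta$.
\item[\rm(c)] If $0<\delta\le1/e$ and $0<z<\rho(\delta)$, there is a process
with $C$ finite and $\Delta\le\delta$ for which $\lambda_mH>z/\delta$ and, for
some~$\mu$, $z^{-n}\dtv(m,\mu_n)\to\infty$.
\item[\rm(d)] Let $0<\theta\le1$ and $0<p\le1$. The supremum of
$\dtv(m,\pi^\mu)$, over all $\mu$ and all processes satisfying Condition~A with
this~$p$ and with $\Lambda T\le\theta$, is $\theta/\max\{1,\theta+p\}$. If
instead $UT\le\theta$ and $p$ is unrestricted, the supremum is~$\theta$.
\end{itemize}
\end{theorem}

The examples have two parts. The {\em core\/} is a process $Y$ on a finite
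irreducible set $C_0\ni s$ together with~$0$. We write $Q_Y$ for its rate matrix
restricted to~$C_0$, $-\lambda_Y$ for the Perron eigenvalue of~$Q_Y$, and $M_Y$
for its mean absorption time from~$s$. A {\em trap\/} is a further set of
states~$D$, which is entered only from~$s$, at total rate $\eps\le1$, and is left
only by jumps to~$s$, at a rate of at least~$1$ from each of its states. Adding
a trap does not change $t_k$ or $p_k$ for $k\in C_0$, and
\begin{equation}\label{trap}
   M\ge M_Y;\qquad t_x\le1\ \mbox{ and }\ p_x=1\quad\mbox{for }x\in D .
\end{equation}
All rates will be bounded, so that the \qsd s are the probability solutions of
$mQ=-\lambda m$, where $Q$ is the rate matrix restricted to $C=C_0\cup D$.

\begin{lemma}\label{traps}
If $\lambda_Y>1$, there is a trap for which $X$ has no \qsd, and another for
which it has a continuum of them.
\end{lemma}

\begin{proof}
In both cases, $D=\{x_1,x_2,\ldots\}$. For the first, let $s\to x_1$ at
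rate~$\eps$, $x_n\to x_{n+1}$ at rate~$1$, and $x_n\to s$ at rate $1+2/n$. A
\qsd\ is strictly positive, and satisfies
\[
   (4-\lambda)m(x_1)=\eps m(s),\qquad(2+2/n-\lambda)m(x_n)=m(x_{n-1}),\quad n\ge2 .
\]
Summability forces $\lambda\le1$. It follows that
$m(x_n)\le2\eps m(s)/\{(n+1)(n+2)\}$, and so $m(D)\le\eps m(s)$. Let $\eta>0$ be
the right Perron eigenvector of~$Q_Y$, extended to take the value $\eta(s)$
on~$D$. Then $Q\eta=-\lambda_Y\eta\one_{C_0}$, whence
\[
   \lambda_Ym(\eta\one_{C_0})=\lambda m(\eta)\le(1+\eps)m(\eta\one_{C_0}).
\]
This is impossible if $\eps<\lambda_Y-1$.

For the second, let $s\to x_n$ at rate $\eps2^{-n}$ and $x_1\to s$ at rate~$2$,
and, for $n\ge2$, let $x_n\to x_{n-1}$ and $x_n\to s$ each at rate~$1$. Fix a
non-degenerate compact interval $J\subset(1,\min\{\lambda_Y,3/2\})$. For
$\lambda\in J$, put $r:=2-\lambda\in(1/2,1)$, and define
\begin{align*}
   m(k)&:=\int_0^\infty e^{\lambda t}\pr_s[Y(t)=k]\,dt,\qquad k\in C_0;\\
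   m(x_n)&:=B_1r^n+B_22^{-n},\qquad B_2:=\eps m(s)/(r-\tfrac12).
\end{align*}
Whatever the value of~$B_1$, the equation $mQ=-\lambda m$ holds at every state
other than~$s$. At~$s$, it reads $m(D)+m(x_1)=1+\eps m(s)$, that is,
\[
   B_1\{r+r/(1-r)\}+\tfrac32B_2=1+\eps m(s).
\]
If $\eps$ is small enough, this gives $B_1>0$ for all $\lambda\in J$. After
normalization, we have a different \qsd\ for each $\lambda\in J$.
\end{proof}

\begin{lemma}\label{core}
If $0<\delta<1$ and $0<z<\rho(\delta)$, there is a core with $\lambda_Y>z$ and
$M_Y=1/\delta-1$ such that $\Delta\le\delta$, whichever trap is added.
\end{lemma}

\begin{proof}
Take $C_0=\{1,\ldots,n\}$ and $s=n$. Let $k\to k-1$ at rate~$b$ for $k\ge1$, and
$k\to n$ at rate~$1$ for $1\le k<n$, where $\{b/(b+1)\}^n=\delta$. Then
$t_k=p_k=1-\{b/(b+1)\}^k$ for $k<n$, and the equation
$M_Y=1/b+t_{n-1}+p_{n-1}M_Y$ gives $M_Y=1/\delta-1$. By \eqref{ratio}
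and~\eqref{trap}, $\Delta\le1/(1+M_Y)=\delta$.

As $n\to\infty$, we have $n/b\to\log(1/\delta)$. For large~$n$, define
\[
   \phi(k):=\frac1b\sum_{l=1}^k\Bigl(\frac b{b+1-z}\Bigr)^l,\qquad0\le k\le n .
\]
Then $(b+1-z)\phi(k)=1+b\phi(k-1)$, so that $Q_Y\phi=-z\phi-\{1-\phi(n)\}$, and
\[
   \lim_{n\to\infty}\phi(n)=\int_0^{\log(1/\delta)}e^{(z-1)u}\,du
    =\int_\delta^1y^{-z}\,dy<1 .
\]
Hence $Q_Y\phi<-z\phi$ for large~$n$, and multiplying by the left Perron
eigenvector shows that $\lambda_Y>z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Since $\rho(\delta)>1$ for $\delta>1/e$, part~(a) follows from Lemma~\ref{core},
with $z=1$, and Lemma~\ref{traps}.

For~(b), use the core with $C_0=\{s,s'\}$ in which $s\to s'$ and $s'\to s$ at
rate $b\ge3$, and $s\to0$ at rate $2/M_0$. Then $M_Y=M_0$, and
$\lambda_Y\to1/M_0$ as $b\to\infty$. With any trap,
$\E_s\tau_{\{s,0\}}\le(2+\eps)/b\le1$, so that Condition~A holds with $p=T=1$.
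Also $U=q_{s0}\pi^s(s)=1/M\le1/M_0$. Take $M_0=1/\theta$ and $b$ large, and
apply Lemma~\ref{traps}.

For~(c), we may assume that $\delta<1/e$, by the continuity of~$\rho$. Add to
the core of Lemma~\ref{core} a trap consisting of one state~$x$, left at
rate~$1$. Then $H\ge h(x)\ge1/\delta$, and so $\lambda_m\le\rho<1$, by
Theorem~\ref{main}(iii). As $\eps\to0$, the eigenvalues of $-Q$ converge to
those of $-Q_Y$, together with~$1$. For small~$\eps$, therefore, $\lambda_m>z$,
and $-Q$ has an eigenvalue $\lambda'\ne\lambda_m$, close to~$1$, with
$\lambda_m/|\lambda'|>z$. Let $f$ be a corresponding right eigenvector, so that
$m(f)=0$, and let $\mu$ be the point mass at a state~$i$ with $f(i)\ne0$. Since
$G^n\one=O(\lambda_m^{-n})$,
\[
   |\mu_n(f)-m(f)|=\frac{|f(i)|\,|\lambda'|^{-n}}{G^n\one(i)}
     \ge c\,(\lambda_m/|\lambda'|)^n
\]
for some $c>0$, proving~(c).

In~(d), the upper bounds come from Theorem~\ref{hitting}. For the lower bounds,
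take the core used in~(b), with $M_0>1$. Add a state~$x$, with $s\to x$ at
rate~$\eps$, $x\to s$ at rate~$p$ and $x\to0$ at rate $1-p$. Condition~A holds
with this~$p$ and with $T=1$. As $\eps\to0$, we have
$\pi^x(x)\to1/(1+pM_0)$ and
\[
   \Lambda\to\max\Bigl\{\frac1{M_0},\frac1{1+pM_0}\Bigr\}<1,\qquad
   U\to\frac1{M_0}+\frac{1-p}{1+pM_0} .
\]
Furthermore, $m(x)=\eps m(s)/(1-\lambda_m)\to0$, because $\lambda_m\le\Lambda$.
Thus $\liminf_{\eps\to0}\dtv(m,\pi^x)\ge1/(1+pM_0)$. For the first statement,
let $M_0$ decrease to $\max\{1/\theta,(1/\theta-1)/p\}$. For the second, fix any
$0<\theta'<\theta$, set $M_0=(1/\theta'-1)/p$, and take $p$ small.
\end{proof}

\section{Birth and death processes and epidemics}\label{examples}

Let $X$ first be a birth and death process satisfying the standing assumptions
of Section~\ref{general}, with birth rates~$b_j$ and death rates~$d_j$. As in
[BP], write
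\[
   \alpha_j:=\frac{b_1\cdots b_{j-1}}{d_2\cdots d_j},\qquad
   \sigma_k:=\sum_{j=1}^k\frac1{d_j\alpha_j},
\]
with $\alpha_1=1$. The Green function has the standard form
$G(i,j)=\alpha_j\sigma_{\min\{i,j\}}$, and $\pi^1(j)=\alpha_j/\sum_l\alpha_l$.
For $i<k$, the ratio $\pi^k(j)/\pi^i(j)$ is non-decreasing in~$j$. Hence the
$\pi^i$ are stochastically increasing in~$i$, and $\dtv(\pi^i,\pi^k)$ is the
largest difference between the two distribution functions. It follows that
\[
   \Delta=\sup_k\dtv(\pi^1,\pi^k)
     =\sum_{j\in C}\pi^1(j)\Bigl(1-\frac{\sigma_j}{\bar\sigma}\Bigr)_+,
   \qquad\bar\sigma:=\sum_{j\in C}\pi^1(j)\sigma_j\le\infty .
\]
Thus $\Delta<1$ precisely when $\bar\sigma<\infty$, which is van Doorn's (1991)
criterion for a unique \qsd. Theorem~\ref{sharp}(a) shows how far general
processes are from behaving so well.

For processes with many components, it is often easier to make two copies meet
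than to make one copy hit a prescribed state. The next lemma, which adapts the
Poisson equation argument of [BP], bounds $\Delta$ in these terms.

\begin{lemma}\label{coupling}
Suppose that, for some $t_0>0$ and $\kappa>0$,
\[
   \sum_{k\in C}\min\{P_{t_0}(i,k),P_{t_0}(j,k)\}\ge\kappa
   \qquad\mbox{for all }i,j\in C .
\]
Then $\Delta\le\Lambda t_0/\kappa$.
\end{lemma}

\begin{proof}
Fix $j\in C$, and a finite set $B$ with $P_{t_0}(j,C\setminus B)\le\kappa/2$.
Then $P_{t_0}(i,B)\ge\kappa/2$ for all~$i$. Hence
$\inf_i\pr_i[X(t_0+1)=0]>0$, and $H<\infty$. Now let $A\subset C$,
$f:=\one_A-\pi^j(A)$ and $u:=Gf$. Then $u$ is bounded and $u(j)=0$. Setting
$f(0)=u(0)=0$ therefore leaves $\osc u$ unchanged, and keeps $\osc f\le1$. From
\[
   u(i)=\int_0^{t_0}\E_if(X(t))\,dt+\E_iu(X(t_0)),\qquad i\in C,
\]
we obtain $\osc u\le t_0+(1-\kappa)\osc u$. Thus
$|\pi^i(A)-\pi^j(A)|=|u(i)|/h(i)\le\Lambda t_0/\kappa$.
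\end{proof}

We apply this to the epidemic~\eqref{sis} on a connected graph whose vertex
set~$W$ has $N$ elements, with $C$ the collection of non-empty subsets of~$W$.
Let $X^A$ be the process started from~$A$, all of these being defined by
infection paths in a common graphical construction (Liggett, 1999). Suppose that
$\beta$ exceeds the critical value $\beta_c$ for the contact process
on~$\mathbb Z$, and fix $\eps>0$. Schapira \& Valesin (2017, Theorem~1.2 and
Proposition~2.7) show that there are constants $c_1,c_2>0$, depending only on
$\beta$ and~$\eps$, such that, for $N\ge2$ and $A\ne\emptyset$,
\begin{equation}\label{SV1}
   \pr[X^A(L_N)\ne\emptyset]>c_1,\qquad L_N:=\exp\{c_1N/(\log N)^{1+\eps}\},
\end{equation}
and such that, if the graph is a tree, then for all $t\ge0$
\begin{equation}\label{SV2}
   \pr[\emptyset\ne X^A(t)\ne X^W(t)]
     \le\exp\bigl\{-c_2\lfloor t/(N(\log N)^3)\rfloor\bigr\}.
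\end{equation}

\begin{corollary}
For $\beta>\beta_c$ and $\eps>0$, there are $c>0$ and $N_0$ such that, on every
connected graph with $N\ge N_0$ vertices, the epidemic~\eqref{sis} satisfies
\[
   \dtv(m,\mu_n)\le\exp\{-cnN/(\log N)^{1+\eps}\}
\]
for all $\mu$ and all $n\ge1$. In particular, the case $n=1$ bounds
$\dtv(m,\pi^\mu)$.
\end{corollary}

\begin{proof}
We extend the coupling to general graphs by a block argument like those of
Schapira \& Valesin. Let $t_0:=2N^4$, which is less than $L_N$ for large~$N$,
and divide $[0,t_0]$ into $2N$ blocks of length~$N^3$. Fix a spanning tree, and
call an infection path that uses only its edges a tree path. If a tree path
crosses a block, from $x$ at its beginning to $y$ at its end, call $x$ a source
and $y$ a target for that block. By~\eqref{SV2} and a union bound, with
probability $1-o(1)$, in every block each source is joined to each target by a
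tree path.

By~\eqref{SV1}, applied to the tree, a given vertex is a source for a given
block with probability at least~$c_1$, independently of what happens in the
other blocks. So the probability that $X^A$ survives to time~$t_0$, without
containing a source at the beginning of one of the first $N$ blocks, is at most
$(1-c_1)^N$. The graphical construction is invariant under time reversal. Hence,
except with probability at most $N(1-c_1)^N$, each $y\in X^W(t_0)$ is reached at
time~$t_0$ by an infection path from a target at the end of one of the last $N$
blocks.

Suppose that none of these exceptional events occurs, that $X^A$ survives
to~$t_0$, and that some tree path crosses all of $[0,t_0]$. The infection can
then join this path from a source in an early block, and leave it for any target
in a late block. Therefore $X^A(t_0)=X^W(t_0)$. For non-empty $A$ and~$B$, the
Harris inequality and~\eqref{SV1} show that, with probability at least~$c_1^3$,
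such a tree path exists and both $X^A$ and $X^B$ survive. Hence
\[
   \pr[X^A(t_0)=X^B(t_0)\ne\emptyset]\ge c_1^3-o(1),
\]
uniformly in $A$, $B$ and the graph. For large~$N$, Lemma~\ref{coupling} thus
applies with $\kappa=c_1^3/2$. Since $\Lambda\le1/(c_1L_N)$ by~\eqref{SV1}, we
obtain $\Delta\le4N^4/(c_1^4L_N)$. The result now follows from
Theorem~\ref{main}(ii), because $\rho(\delta)\le e\delta$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}\small

\item Aldous, D. J. \& Brown, M. (1992). Inequalities for rare events in
time-reversible Markov chains~I. In {\it Stochastic Inequalities}, IMS Lecture
Notes {\bf 22}, 1--16.

\item Barbour, A. D. \& Pollett, P. K. (2010). Total variation approximation for
quasi-equilibrium distributions. arXiv:1004.2252.

\item Barbour, A. D. \& Pollett, P. K. (2012). Total variation approximation for
quasi-equilibrium distributions, II. {\it Stoch.\ Proc.\ Appl.} {\bf 122},
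3740--3756; arXiv:1105.6187.

\item Bartlett, M. S. (1960). {\it Stochastic Population Models in Ecology and
Epidemiology}. Methuen, London.

\item Bena\"\i m, M., Champagnat, N. \& Villemonais, D. (2021). Stochastic
approximation of quasi-stationary distributions for diffusion processes in a
bounded domain. {\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} {\bf 57},
726--739.

\item Ben-Ari, I. \& Jiang, N. (2024). Representation and characterization of
quasistationary distributions for Markov chains. arXiv:2402.11154.

\item Bianchi, A. \& Gaudilli\`ere, A. (2016). Metastable states,
quasi-stationary distributions and soft measures. {\it Stoch.\ Proc.\ Appl.}
{\bf 126}, 1622--1680.

\item Champagnat, N. \& Villemonais, D. (2016). Exponential convergence to
quasi-stationary distribution and $Q$-process. {\it Probab.\ Theory Rel.\
Fields} {\bf 164}, 243--283.

\item Champagnat, N. \& Villemonais, D. (2023). General criteria for the study
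of quasi-stationarity. {\it Electron.\ J.\ Probab.} {\bf 28}, no.~22.

\item Darroch, J. N. \& Seneta, E. (1965). On quasi-stationary distributions in
absorbing discrete-time finite Markov chains. {\it J.\ Appl.\ Probab.} {\bf 2},
88--100.

\item Diaconis, P. \& Miclo, L. (2015). On quantitative convergence to
quasi-stationarity. {\it Ann.\ Fac.\ Sci.\ Toulouse Math.} {\bf 24}, 973--1016.

\item Dobrushin, R. L. (1956). Central limit theorem for non-stationary Markov
chains I, II. {\it Theory Probab.\ Appl.} {\bf 1}, 65--80, 329--383.

\item Donsker, M. D. \& Varadhan, S. R. S. (1976). On the principal eigenvalue
of second-order elliptic differential operators. {\it Comm.\ Pure Appl.\ Math.}
{\bf 29}, 595--621.

\item van Doorn, E. A. (1991). Quasi-stationary distributions and convergence to
quasi-stationarity of birth-death processes. {\it Adv.\ Appl.\ Probab.}
{\bf 23}, 683--700.

\item Fernandez, R., Manzo, F., Nardi, F. R., Scoppola, E. \& Sohier, J. (2016).
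Conditioned, quasi-stationary, restricted measures and escape from metastable
states. {\it Ann.\ Appl.\ Probab.} {\bf 26}, 760--793.

\item Ferrari, P. A., Kesten, H., Mart\'\i nez, S. \& Picco, P. (1995).
Existence of quasi-stationary distributions. A renewal dynamical approach.
{\it Ann.\ Probab.} {\bf 23}, 501--521.

\item Liggett, T. M. (1999). {\it Stochastic Interacting Systems: Contact, Voter
and Exclusion Processes}. Springer, Berlin.

\item Mart\'\i nez, S., San Mart\'\i n, J. \& Villemonais, D. (2014). Existence
and uniqueness of a quasistationary distribution for Markov processes with fast
return from infinity. {\it J.\ Appl.\ Probab.} {\bf 51}, 756--768.

\item Rothblum, U. G. \& Tan, C. P. (1985). Upper bounds on the maximum modulus
of subdominant eigenvalues of nonnegative matrices. {\it Linear Algebra Appl.}
{\bf 66}, 45--86.

\item Schapira, B. \& Valesin, D. (2017). Extinction time for the contact
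process on general graphs. {\it Probab.\ Theory Rel.\ Fields} {\bf 169},
871--899; results numbered as in arXiv:1509.04133.

\item Villemonais, D. (2025). Quasi-compactness for dominated kernels with
application to quasi-stationary distribution theory. arXiv:2510.19573.

\end{list}

\end{document}
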